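# On the equivalence of macro tree transducers of linear height increase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider deterministic macro tree transducers, a model of tree-to-tree functions for which decidability of equivalence is a long-standing open problem. We prove that equivalence is decidable when at least one of the two transducers has linear height increase, i.e. its output height is linear in the input height. We also treat the larger class where the output height is linear in the input size: here equivalence is decidable on words, and more generally on inputs of bounded Strahler number. Both results follow from a compactness theorem for second-order term equations of bounded nesting depth.

## 1 Introduction

A macro tree transducer [7] is a functional program that recurses on an input tree and builds its output in accumulating parameters. Here is an example:

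$$
\begin{aligned}
q(a(x)) &\to p(x)\big(p(x)(e)\big) & q(e)&\to e\\
p(a(x))(y) &\to f\big(p(x)(g(y)),\ p(x)(h(y))\big)\qquad & p(e)(y)&\to y.
\end{aligned}
$$

On the input $a^n(e)$, state $p$ builds a complete binary tree, and inserts a different string over $\{g,h\}$ between each leaf and the parameter. The output of $q$ has exponentially many distinct subtrees, but its height is only linear.

It is not known whether one can decide if two deterministic macro tree transducers compute the same function; see the survey [14]. We study this question for functions of restricted growth. Three restrictions have received particular attention:

- **Linear size increase.** The output size is linear in the input size. These are the MSO-definable functions, and their equivalence is decidable [6].
- **Linear height increase.** The output height is linear in the input height. This class contains all top-down transducers, as well as the example above.
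- **Linear size-to-height increase.** The output height is linear in the input size. This class contains the previous two.

Gallot, Maneth, Nakano and Peyrat [9] showed that membership in the last two classes is decidable, and their expressive power is studied in [5]. Our results are as follows.

- In Section 2, we show that equivalence is decidable if one of the transducers has linear height increase, with no restriction on the other. For linear size-to-height increase, we decide equivalence on inputs of any given Strahler number, and in particular on words.
- In Section 3, we prove the compactness theorem behind both algorithms. Every system of second-order term equations with finitely many unknowns and bounded nesting depth follows from a finite subsystem. Moreover, it does so *provably*, in a fixed theory of arithmetic.

We obtain no complexity bound. We also do not settle the problem for unrestricted transducers, or for linear size-to-height increase on all trees.

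Equivalence was previously known to be decidable for top-down transducers [8], for linear size increase [6], for monadic output [14, 16], and for separated non-nested transducers [3, 17]. In the last class, state calls may not be nested at all. The example above lies outside all four classes. In our results there is no restriction on the number of parameters or on how they are copied, and calls on the same input subtree may be nested.

The outline of our algorithm goes back to the use of Ehrenfeucht's compactness property [1, 11] for HDT0L systems [4], and to the search for inductive invariants in [16]. Those algorithms rely on deciding implications between equations. For second-order term equations this is impossible, by Goldfarb's theorem [10], which is why we need the implications to be provable. Skew fields were first applied to equivalence problems by Harju and Karhumäki [13]. We use one that comes from a polycyclic group, relying on Hall's theorem [12] and on the existence of free submonoids in such groups [15]. Our Splitting Lemma is in the spirit of Cohn's weak algorithm [2].

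## 2 Deciding equivalence

In this section we reduce equivalence to a statement about equations. We first recall the model and state the main results.

### 2.1 Macro tree transducers

Trees are finite and ranked. The *height* $h(t)$ of a tree is the number of nodes on a longest branch. Fix an output alphabet $\Delta$. A *term of arity $m$* is a tree over $\Delta$ whose leaves may also be parameters $y_1,\dots,y_m$.

Throughout, a *transducer* is a total deterministic macro tree transducer with regular look-ahead. It consists of the following.

1. A deterministic bottom-up automaton on input trees. We call its states *sorts*, and assume that every sort is the sort of some tree.
2. A finite ranked set of *states*, with an initial state of arity zero.
3. For each state $q$ of arity $m$, input letter $a$ of rank $l$, and choice of sorts for $x_1,\dots,x_l$, one rule
$$q(a(x_1,\dots,x_l))(y_1,\dots,y_m)\to\rho .$$
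Here $\rho$ is a tree built from $\Delta$, the parameters, and symbols $q'(x_i)$ with the arity of $q'$.

By induction on an input tree $t$, the rules define a term $q(t)$ of arity $m$ for each state $q$. The output $M(t)$ of a transducer $M$ is the term for its initial state.

The *Strahler number* of a leaf is $0$. For any other node, it is the maximum of the numbers of its children, plus one if this maximum is attained at least twice. Words have Strahler number $0$.

**Theorem 2.1.** *Given two transducers, at least one of which has linear height increase, one can decide if they are equivalent.*

**Theorem 2.2.** *Given two transducers of linear size-to-height increase and a number $k$, one can decide if they agree on all inputs of Strahler number at most $k$.*

**Contexts.** A *context* is an input tree in which some leaves are *holes* $x_1,\dots,x_n$, numbered from left to right, each with a sort. Applying the rules of $M$ to a context $c$ for as long as possible gives a tree $M(c)$ over $\Delta$ and the symbols $q(x_i)$. If the holes are filled with trees $t_i$ of the right sorts, the output is obtained from $M(c)$ by substituting $q(t_i)$ for $q(x_i)$. The *depth* of $M(c)$ is the largest number of symbols $q(x_i)$ on one branch.

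We use the following result, which concerns the depth proper normal form of [9].

**Theorem 2.3 ([9]).** *It is decidable if a transducer has linear height increase, and if it has linear size-to-height increase. One can compute an equivalent transducer $M$ in which every parameter of a state $q$ occurs in every term $q(t)$, and such that:*

1. *in the case of linear size-to-height increase, the depth of $M(c)$ is bounded over all contexts with one hole;*
2. *in the case of linear height increase, it is bounded over all contexts.*

The bounds can be computed. Indeed, any candidate bound can be tested, because inverse images of regular languages under transducers are effectively regular [7].

From now on, transducers are in this normal form. When comparing two transducers we use the product of their automata, so that they have the same sorts. Since no parameter is deleted, filling some holes preserves nested calls on the remaining ones. Hence a bound $d$ for one hole gives the bound $Kd$ for $K$ holes.

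### 2.2 Equations

Fix a finite ranked set of *unknowns*. An *assignment* maps each unknown to a term of the same arity. An *expression* is a tree over $\Delta$ and the unknowns. Given an assignment, its *value* is the tree over $\Delta$ obtained by substitution. The *depth* of an expression is the largest number of unknowns on one branch.

An *equation* is a pair of expressions, and its depth is the larger of their depths. A set of equations *entails* an equation if every assignment satisfying the set also satisfies the equation. For a finite set, this is a sentence of arithmetic.

**Theorem 2.4 (Compactness).** *There is a recursively axiomatized theory $T$, true in the natural numbers, with the following property. Let $E$ be a set of equations of bounded depth in finitely many unknowns. Then there is a finite $E_0\subseteq E$ such that, for every $e\in E$, the theory $T$ proves that $E_0$ entails $e$.*

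This theorem is proved in Section 3. For the rest of the present section we assume it.

### 2.3 Inputs of bounded width

A *step* replaces one hole of a context by an input letter whose children are new holes, with sorts consistent with the automaton. A context has *width at most $K$* if it can be reached from a single hole by steps, with at most $K$ holes present at any time. The *type* of a context is the list of sorts of its holes.

**Lemma 2.5.** *Given transducers $M,M'$ of linear size-to-height increase, a number $K$ and a set $S$ of sorts, one can decide if $M$ and $M'$ agree on all inputs of width at most $K$ with sort in $S$.*

*Proof.* Disagreement is semi-decidable, so it suffices to give checkable certificates of agreement.

For a context $c$, let $e_c$ be the equation $M(c)=M'(c)$, whose unknowns are the symbols $q(x_i)$. Write $cs$ for the result of applying a step $s$ to $c$. An assignment $\alpha$ satisfies $e_{cs}$ if and only if $\alpha^s$ satisfies $e_c$, where $\alpha^s$ is computed from $\alpha$ by the rules for the new letter. The map $\alpha\mapsto\alpha^s$ depends only on $s$ and the type of $c$.

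For a set $B$ of contexts, let $B_\tau$ be the set of equations $e_b$ with $b\in B$ of type $\tau$. A *certificate* is a finite set $B$ of contexts with at most $K$ holes, together with proofs, such that:

1. $B$ contains the single hole of each sort in $S$;
2. if $b\in B$ and $bs$ has at most $K$ holes and type $\tau$, then we are given a proof in $T$ that $B_\tau$ entails $e_{bs}$;
3. $M(b)=M'(b)$ for each $b\in B$ without holes.

Suppose that a certificate exists. We claim that $B_\tau$ entails $e_c$ for every context $c$ of type $\tau$, width at most $K$ and sort in $S$. The proof is by induction on the number of steps, with item 1 as the base.

Assume the claim for $c$, of type $\tau$, and let $cs$ have type $\tau'$. If $\alpha$ satisfies $B_{\tau'}$, then by item 2 it satisfies $e_{bs}$ for all $b\in B$ of type $\tau$. Therefore $\alpha^s$ satisfies $B_\tau$, and hence $e_c$. So $\alpha$ satisfies $e_{cs}$, which proves the claim. For contexts without holes, the claim and item 3 show that the transducers agree.

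Conversely, suppose that they agree. For each type, consider the equations $e_c$ where $c$ has this type, width at most $K$ and sort in $S$. They have bounded depth, so the Compactness Theorem selects finitely many of them. The corresponding contexts, together with the single holes, form a certificate. ∎

*Proof of Theorem 2.2.* Refine the sorts so that they record the Strahler number up to $k+1$, and let $S$ consist of the sorts where it is at most $k$. Let $\ell\ge1$ bound the ranks of input letters. A tree of Strahler number at most $k$ has width at most $\ell k+1$: at each node, build a child with the largest number last. Now apply Lemma 2.5. ∎

### 2.4 Proof of Theorem 2.1

To pass from bounded width to all inputs, we represent trees by noncommutative polynomials. The same representation is used in Section 3.

**Trees as polynomials.** Let $\Lambda$ consist of the letters of $\Delta$ of rank zero, and the pairs $(\delta,j)$ with $\delta\in\Delta$ and $1\le j\le\operatorname{rank}\delta$. A branch of a tree is described by its *branch word* over $\Lambda$, which lists the labels and directions along it. Let
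$$A=\mathbb F_2\langle\Lambda\rangle$$
be the ring of polynomials in noncommuting variables $\Lambda$. Write $[t]\in A$ for the sum of the branch words of $t$. This polynomial determines $t$.

For a term $F$ of arity $m$, let $[F]_0$ be the sum of its branch words that end in a letter of $\Delta$. For $j\ge1$, let $[F]_j$ be the sum of the words that lead from the root to an occurrence of $y_j$. Then
$$[F(t_1,\dots,t_m)]=[F]_0+\sum_{j=1}^m[F]_j\,[t_j].\tag{1}$$

*Proof of Theorem 2.1.* If only one transducer has linear height increase, which can be tested, then they are not equivalent. Otherwise, let $d$ bound the depth of $M(c)$ and $M'(c)$ over all contexts. Let $\ell\ge 1$ bound the input ranks, and choose $s$ so that every sort has a tree with at most $s$ nodes. We show that a counterexample $t$ of minimal size has width at most $d+\ell s$. Lemma 2.5 then completes the proof.

Call a subtree *large* if it has more than $s$ nodes. Suppose that $t$ has $d+1$ pairwise disjoint large subtrees, and let $c$ be the context with holes in their places. For $I\subseteq\{1,\dots,d+1\}$, let $t_I$ be obtained by replacing each subtree indexed by $I$ with a fixed smallest tree of its sort.

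Expand $M(c)$ and $M'(c)$ using (1). Each resulting product involves at most $d$ holes, so it is unaffected by what is placed in one of the holes. It therefore cancels when we sum over all $I$ modulo 2:
$$\sum_I\big([M(t_I)]+[M'(t_I)]\big)=0 .$$
By minimality, the summands with $I\ne\emptyset$ vanish. So the summand for $t_\emptyset=t$ vanishes too, a contradiction.

Now build $t$ by steps, expanding a hole that stands for a large subtree only when there is no other hole. At any time, at most $d$ holes stand for large subtrees. The others lie in at most $\ell$ subtrees of size at most $s$. ∎

## 3 Compactness for equations of bounded depth

This section proves the Compactness Theorem. For equations that are linear in the unknowns, we could embed $A$ in a ring whose bimodules are Noetherian and be done. The difficulty comes from products of unknowns, which can overlap in different ways on the two sides of an equation.

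We handle this in a nonstandard model of arithmetic, where the constants in an equation shift heights by only a finite amount. Up to such shifts, all overlaps happen at finitely many heights. Cutting the unknowns at those heights reduces the problem to the linear case.

Section 3.1 sets up the ring and the model. Section 3.2 introduces cut words, and Section 3.3 describes how to cut trees. Section 3.4 extracts a finite presentation, and Section 3.5 combines these ingredients.

### 3.1 A skew field and a theory

**Lemma 3.1.** *There is a computable skew field $D$ containing the free algebra $\mathbb F_2\langle a,b\rangle$ such that:*

1. *every sub-bimodule of a finitely generated $D$-bimodule is finitely generated;*
2. *$D$ has an integer valuation $v$ with $v(a),v(b)>0$.*

*Proof.* Let $\lambda=3+2\sqrt2$, which is a unit of $\mathbb Z[\sqrt2]$. Let $\Gamma\cong\mathbb Z^2\rtimes\mathbb Z$ be the group of maps $z\mapsto\lambda^nz+\beta$ with $n\in\mathbb Z$ and $\beta\in\mathbb Z[\sqrt2]$. Since $\lambda>2$, the maps $a:z\mapsto\lambda z$ and $b:z\mapsto\lambda z+1$ generate a free monoid.

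The group ring $R=\mathbb F_2[\Gamma]$ is an iterated skew Laurent polynomial ring, and hence a Noetherian domain. Let $D$ be its Ore field of fractions. It is computable, since common multiples in $R$ can be found by search. The least exponent $n$ occurring in an element of $R$ is a valuation, and it extends to $D$.

Bimodules over $D$ are left modules over $D\otimes D^{\mathrm{op}}$. Its subring $R\otimes R^{\mathrm{op}}\cong\mathbb F_2[\Gamma\times\Gamma]$ is Noetherian [12]. By clearing denominators, any element of $D\otimes D^{\mathrm{op}}$ can be multiplied into this subring by a unit on the left. So every left ideal is generated by its intersection with the subring, and is therefore finitely generated. ∎

We code the letters of $\Lambda$ by nonempty words over $\{a,b\}$ of equal length. Then $A\subseteq D$, and every letter has positive valuation.

The theory $T$ is Peano arithmetic with one additional true sentence. This sentence says that the programs for $D$ define a ring and an injective homomorphism into it from $\mathbb F_2\langle a,b\rangle$. Note that $T$ proves (1), and proves that $[t]$ determines $t$.

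A model $\mathfrak M$ of $T$ has its own words, trees and finite sets, which we call *internal*. Their sizes may be nonstandard. It also has its own version $D^{\mathfrak M}$ of $D$, which contains the standard one. Expressions, equations and the rings $A,D$ always remain standard. In Sections 3.2–3.5 and the appendix, *bounded* means bounded by a standard number.

**Lemma 3.2.** *Let $X$ be an assignment in a model $\mathfrak M$ of $T$, and let $d$ be standard. There is a formula $\theta$, true of $X$, such that for every equation $e$ of depth at most $d$ satisfied by $X$, the theory $T$ proves that all assignments satisfying $\theta$ satisfy $e$.*

*Proof of the Compactness Theorem, assuming Lemma 3.2.* Call a formula $\theta$ *good* if, for each $e\in E$, the theory $T$ proves that $\theta$ implies $e$. By the lemma, no model of $T$ has an assignment that satisfies $E$ and fails all good formulas.

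By compactness of first-order logic, there are a finite $E_0\subseteq E$ and finitely many good formulas such that $T$ proves that $E_0$ implies their disjunction. This $E_0$ is as required. ∎

It remains to prove Lemma 3.2. Fix $\mathfrak M$, $X$ and $d$.

### 3.2 Cut words

For a standard $k\ge1$, a *$k$-word* is a tuple of $k$ internal words over $\Lambda$, called *blocks*. Blocks may be empty. Their concatenation is the *underlying word*, and the $k-1$ boundaries between them are the *marks*. The *$i$-prefix* consists of the first $i$ blocks.

An internal finite set of words is *thin* if every word has boundedly many prefixes in it, with a uniform bound. An internal finite set of $k$-words is *thin* if, for each $i\le k$, the underlying words of its $i$-prefixes form a thin set. In a thin set, each word underlies boundedly many $k$-words.

Thinness is preserved by taking subsets, finite unions and Cartesian products. It is also preserved by adding a fixed word at either end, and by removing a fixed prefix from the members that have it.

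We add sets modulo 2. A *matching* of a disjoint union of thin sets is an internal partition into pairs with the following property: for some standard $\kappa$, paired elements have the same underlying word and their corresponding marks are at distance at most $\kappa$. A thin set is *null* if it has a matching.

**Fact 3.3.** *A finite sum of thin sets is null if and only if their disjoint union has a matching.*

*Proof.* For one direction, pair off equal copies and use the matching of the sum for what remains. For the other, view the pairs as edges of a multigraph on $k$-words. The sum is the set of vertices of odd degree. Every component has bounded size and an even number of such vertices, so we can pair them within components. ∎

In particular, null sets are closed under sums. Let $\mathcal A_k$ be the group of thin sets of $k$-words modulo null sets, and let $\mathcal A_0=A$. Then
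$$\mathcal A=\bigoplus_{k\ge0}\mathcal A_k$$
is a graded ring. Multiplication in positive degrees is Cartesian product. The ring $A$ acts on the first block from the left and on the last block from the right. The identity $(Ya)\times Z=Y\times(aZ)$ holds because it moves one mark by one position.

Summing the underlying words gives a ring homomorphism
$$\mathrm{ev}:\mathcal A\to D^{\mathfrak M}$$
which is the identity on $A$.

**Splitting.** For any graded ring $\mathcal C$ and $k\ge1$, define the $\mathcal C_0$-bimodule of *formal products*
$$P_k(\mathcal C)=\Big(\bigoplus_{0<i<k}\mathcal C_i\otimes_{\mathcal C_0}\mathcal C_{k-i}\Big)\Big/\big\langle xy\otimes z-x\otimes yz\big\rangle ,$$
where $x,y,z$ are homogeneous of positive degree. Multiplication gives a map $P_k(\mathcal C)\to\mathcal C_k$. Elements of its image are called *decomposable*, and its cokernel is denoted by $Q_k(\mathcal C)$. We say that $\mathcal C$ *splits* if this map is injective for every $k$.

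**Lemma 3.4 (Splitting Lemma).**

1. *The ring $\mathcal A$ splits.*
2. *For $k\ge2$ and $Q=Q_k(\mathcal A)$, the map $Q^\Lambda\to Q$ given by $(q_a)\mapsto\sum_a a\,q_a$ is bijective.*
3. *For the same $Q$, the map $(q_a)\mapsto\sum_a q_a\,a$ is injective.*

The proof is combinatorial and is given in the appendix.

### 3.3 Cutting trees

In this subsection, $F$ ranges over the terms assigned by $X$ to unknowns, and the terms $\delta(y_1,\dots,y_m)$ for $\delta\in\Delta$. Let $c_j(F)$ be the length of a longest word in $[F]_j$. Then
$$h(F(t_1,\dots,t_m))=\max\big(c_0(F),\ c_1(F)+h(t_1),\dots,c_m(F)+h(t_m)\big),\tag{2}$$
where we omit the entries with $[F]_j=0$.

Call two numbers *close* if their difference is standard. By (2), the height of the value of an expression of depth at most $d$ is close to a sum of at most $d$ numbers $c_j(F)$. So there are finitely many numbers
$$0=n_0<n_1<\dots<n_r,$$
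no two of them close, such that each of these heights is close to one of them. This is the only place where the bound on depth is used.

A tree has *level* $k$ if its height is close to $n_k$. For such a tree $t$ we define $\langle t\rangle\in\mathcal A_k$. If $k=0$, then $t$ is standard, and $\langle t\rangle=[t]$. Otherwise, take all branch words of $t$. For each $l=k-1,\dots,1$, put a mark after the shortest prefix that leads to a subtree of height at most $n_l$. Here the whole branch word is considered to lead to height $0$. The resulting set is thin, because the prefixes ending at a given mark are pairwise incomparable, and so are the branch words.

**Lemma 3.5.** *Fix $F$ and levels $k_1,\dots,k_m$ for its arguments, such that the result has a level $k$. Put $k_0=0$. For each $j$ with $[F]_j\neq0$ there is $F_j\in\mathcal A_{k-k_j}$ with $\mathrm{ev}(F_j)=[F]_j$, such that*
$$\langle F(t_1,\dots,t_m)\rangle=F_0+\sum_{j\ge1}F_j\,\langle t_j\rangle$$
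*for all trees $t_j$ of levels $k_j$. Summands with $[F]_j=0$ are omitted.*

*Proof.* By (2), the level $k$ is determined by $F$ and the levels $k_j$. Also, $k\ge k_j$ whenever $[F]_j\ne0$. If $k=k_j$, then $c_j(F)$ is standard, and we take $F_j=[F]_j\in A$.

Otherwise, give each node of $F$ a *reference height*, computed as if every parameter $y_i$ were a tree of height $n_{k_i}$. Let $F_j$ consist of the words of $[F]_j$, marked as in the definition of $\langle t\rangle$, but using reference heights and only for $l=k-1,\dots,k_j+1$. This set is thin for the same reason as before.

Both sides of the claimed identity list each branch word of $F(t_1,\dots,t_m)$ once, so it remains to compare the marks. On nodes of $F$, true and reference heights differ by at most the standard number
$$\kappa=\max_i|h(t_i)-n_{k_i}|.$$
Both heights decrease strictly along a branch. Hence the marks with $k_j<l<k$ differ by at most $\kappa$.

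If $0<k_j<k$, the mark for $l=k_j$ on the right side is at the root of $t_j$. The height there is within $\kappa$ of $n_l$, so the mark on the left side is at distance at most $\kappa$. Finally, the marks with $l<k_j$ lie inside $t_j$ and are the same on both sides. ∎

### 3.4 Finite presentations

To use the Noetherian property of $D$, we first change the coefficients from $A$ to $D$.

**Lemma 3.6.** *There is a graded ring $\mathcal C$ that splits and has $\mathcal C_0=D$, with homomorphisms $\mathcal A\to\mathcal C\to D^{\mathfrak M}$ whose composition is $\mathrm{ev}$. The first homomorphism is graded, and the second is the identity on $D$.*

*Proof.* We first show that
$$D\otimes_AP_k(\mathcal A)\otimes_AD\ \to\ D\otimes_A\mathcal A_k\otimes_AD\tag{3}$$
is injective. For $k=1$ the source is zero. For $k\ge2$, the Splitting Lemma gives an exact sequence
$$0\to P_k(\mathcal A)\to\mathcal A_k\to Q\to0 .$$

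For a right $A$-module $U$, the module $U\otimes_AD$ is the cokernel of
$$\partial:(U\otimes_{\mathbb F_2}D)^\Lambda\to U\otimes_{\mathbb F_2}D,$$
where $\partial$ sends $u\otimes x$ in coordinate $a$ to $ua\otimes x+u\otimes ax$. By the snake lemma, the sequence stays exact after applying $-\otimes_AD$, provided that $\partial$ is injective for $U=Q$.

Take a nonzero argument of $\partial$, and let $n$ be the least valuation of its coefficients in an $\mathbb F_2$-basis of $Q$. The summands $u\otimes ax$ have valuation greater than $n$. The summands $ua\otimes x$ add up to an element of valuation exactly $n$, by item 3 of the Splitting Lemma. So $\partial$ is injective.

The map in item 2 of the Splitting Lemma is an isomorphism of right modules, so it remains bijective for $Q\otimes_AD$. The symmetric argument now allows us to apply $D\otimes_A-$. Thus (3) is injective.

We construct $\mathcal C_k$ by induction. The lower degrees determine $P_k(\mathcal C)$, together with a bimodule map
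$$D\otimes_AP_k(\mathcal A)\otimes_AD\to P_k(\mathcal C).$$
Let $\mathcal C_k$ be the pushout of this map and (3). The induced map $P_k(\mathcal C)\to\mathcal C_k$ defines the products of degree $k$, and they are associative by the definition of $P_k$. This map is injective, being a pushout of an injection. The pushout also supplies the map $\mathcal A_k\to\mathcal C_k$ and, by its universal property, the map $\mathcal C_k\to D^{\mathfrak M}$. ∎

Let $G$ be a set of symbols, each with a value in $\mathcal C$ that is homogeneous of positive degree. Write $D\langle G\rangle$ for the graded ring freely generated by $D$ and $G$. The symbols do not commute with $D$. Evaluation gives a homomorphism $D\langle G\rangle\to\mathcal C$.

**Lemma 3.7.** *Every finite set $G$ of symbols of degrees at most $r$ can be extended to a finite set $G'$ with the following property. There is a finitely generated ideal $J$ in the kernel of $D\langle G'\rangle\to\mathcal C$ that contains all homogeneous elements of this kernel of degree at most $r$.*

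*Proof.* We process the degrees $k=r,\dots,1$ in this order. Let $L_k$ be the free $D$-bimodule on the symbols of degree $k$ introduced so far. Let $N_k\subseteq L_k$ consist of the elements with decomposable value. By Lemma 3.1, $N_k$ is finitely generated.

For each generator $g$ of $N_k$, write its value as a finite sum of products of two elements of smaller positive degree. Introduce symbols $x_s,y_s$ for the factors, and add $g-\sum_s x_sy_s$ to the generators of $J$. The new symbols have degree less than $k$, so they do not change $L_k$. This defines $G'$ and $J$.

View $L_k$ as a right vector space over $D$, and let $B_k$ be a basis of a complement of $N_k$. The values of $B_k$ are independent in $Q_k(\mathcal C)$. Extend them to a family $\widehat B_k\subseteq\mathcal C_k$ that maps bijectively onto a basis of $Q_k(\mathcal C)$.

**Claim.** *For $1\le k\le r$, every $x\in\mathcal C_k$ has a unique representation*
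$$x=\sum_{i=1}^k\ \sum_{b\in\widehat B_i}b\,x_b\qquad\text{with }x_b\in\mathcal C_{k-i}\text{ almost all zero}.$$

We prove the claim by induction on $k$. Consider the map $(x_b)\mapsto\sum b\otimes x_b$ into $P_k(\mathcal C)$, using only the indices $i<k$. It has the inverse $y\otimes z\mapsto(y_bz)_b$, which is well defined by uniqueness in lower degrees. Since $\mathcal C$ splits, decomposable elements therefore have a unique representation with $i<k$. The family $\widehat B_k$ is a basis of a complement of the decomposable elements, and the claim follows.

Now let $f\in D\langle G'\rangle$ have degree $k$, with $1\le k\le r$. Modulo $J$, a leftmost factor from $N_i$ can be replaced by a sum of products whose leftmost factors have smaller degree. Repeating this gives
$$f\equiv\sum_{i\le k}\sum_{b\in B_i}b\,f_b\pmod J .$$
If $f$ has value zero, then by the claim so does every $f_b$. By induction on the degree, each $f_b$ is in $J$, and hence so is $f$. The base case is degree zero, where evaluation is injective. ∎

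### 3.5 Proof of Lemma 3.2

Let $G$ have a symbol for each element $F_j$ of positive degree from Lemma 3.5, for every $F$ and every tuple of argument levels covered by that lemma. This is a finite set. The values of the symbols are taken in $\mathcal C$.

Let $s$ be an expression of depth at most $d$, whose value under $X$ is $t$. Applying Lemma 3.5 at every node of $s$ gives a polynomial $\hat s\in D\langle G\rangle$. It is homogeneous, its degree is the level of $t$, and its value is the image of $\langle t\rangle$ in $\mathcal C$.

Take $G'$ and $J$ from Lemma 3.7. If $X$ satisfies an equation $s=s'$ of depth at most $d$, then $\hat s$ and $\hat s'$ have the same degree and value. Therefore
$$\hat s-\hat s'\in J.\tag{4}$$

For a variable assignment $X'$, write $F'$ for its counterpart of $F$, with $F'=F$ for letters of $\Delta$. The formula $\theta(X')$ says:

1. $[F']_j=[F]_j$ whenever the latter polynomial is standard, including when it is zero;
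2. there are elements of $D$, one for each symbol of $G'$, at which the finitely many generators of $J$ vanish, and such that every symbol $F_j$ of $G$ receives $[F']_j$.

This is a single formula with standard constants only. It is true of $X$ in $\mathfrak M$, with witnesses supplied by the homomorphism $\mathcal C\to D^{\mathfrak M}$.

Finally, let $s=s'$ be as in (4), and reason in $T$ from the assumption $\theta(X')$. By (1), evaluating $\hat s$ and $\hat s'$ at the witnesses gives the polynomials of the values of $s$ and $s'$ under $X'$. The membership (4) follows from the ring axioms and finitely many computations in $D$, so $T$ proves that these two polynomials are equal. Hence $X'$ satisfies $s=s'$. ∎

## Appendix: Proof of the Splitting Lemma

Fix $k\ge2$. We use thin sets to denote their classes in $\mathcal A$. A product $Y\times Z$, or a formal product $Y\otimes Z$, has *cut $i$* if $Y$ is a set of $i$-words.

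We will repeatedly use one observation. A thin set of words with at least two blocks is decomposable if its first blocks have bounded length, or if its last blocks do. Indeed, it can be split according to the finitely many values of that block.

For a standard word $w$, let $w\backslash Z$ be obtained by keeping the members of $Z$ whose first block has $w$ as a *proper* prefix, and removing this prefix. Note that $w\backslash(Y\times Z)=(w\backslash Y)\times Z$.

### A.1 Left multiplication

We begin with item 2. Suppose that $Z$ has a matching with bound $\kappa$. This matching passes to $a\backslash Z$, except for members whose partner was discarded. Those members have first blocks of length at most $\kappa$, so $a\backslash Z$ is decomposable. The operation also preserves products, and hence it is well defined on $Q$.

Up to members with a first block of length at most one, we have
$$a\backslash(aZ)=Z,\qquad a\backslash(bZ)=\emptyset\ \text{ for }b\ne a,\qquad \sum_aa\,(a\backslash Z)=Z .$$
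So $q\mapsto(a\backslash q)_a$ is the required inverse.

### A.2 Moving a cut to the right

Both remaining items follow from the next claim. Fix $0<i<k$. For a thin set $W$ of $k$-words and an $i$-word $u$, let $W_u=\{z:(u,z)\in W\}$. A *residual* of $W$ is a finite sum of sets $w\backslash W_u$ with $w$ standard. If $W$ is a sum of products with cuts greater than $i$, then its residuals are decomposable.

**Claim A.1.** *Let $Y_j\times Z_j$ be finitely many products with cut $i$, whose sum equals $W$ in $\mathcal A_k$. Then in $P_k(\mathcal A)$ we have*
$$\sum_jY_j\otimes Z_j=\sum_\tau U_\tau\otimes R_\tau+\xi ,$$
*where the sum over $\tau$ is finite, each $U_\tau$ is thin, each $R_\tau$ is a residual of $W$, and:*

- *if $i<k-1$, then $\xi$ is a sum of formal products with cuts greater than $i$;*
- *if $i=k-1$, then $\xi=B\otimes\{\varepsilon\}$, where $B\times\{\varepsilon\}$ equals in $\mathcal A_k$ a subset of $W$ with last blocks of bounded length.*

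*Proof.* By Fact 3.3, the disjoint union of $W$ and the sets $Y_j\times Z_j$ has a matching, with some bound $\kappa\ge1$. The idea is to move the $i$-th marks forward, so that matched elements have this mark at the same position.

**Cells.** Let $S$ be the thin set consisting of the members of all $Y_j$ and the $i$-prefixes of members of $W$. Write $\bar u$ for the underlying word of $u$.

For a word $p$, consider the graph whose vertices are those $u\in S$ for which $\bar u$ is a prefix of $p$. Two vertices are adjacent if their corresponding blocks all end within distance $\kappa$ of each other. The graph has at most $\nu$ vertices, for a standard $\nu$ independent of $p$.

A *cell* is a pair $(p,C)$, where $C$ is a component of this graph and $p$ is exactly $\kappa$ letters longer than the longest member of $C$. Then $C$ remains a component for every extension of $p$, since a new neighbour would have length at most $|p|$. For $u\in S$, define
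$$L_u=\{w:\ u\in C\text{ for some cell }(\bar uw,C)\}.$$

The words in $L_u$ have length at most $\nu\kappa$, because components are connected and have at most $\nu$ vertices. Moreover, each word $w$ of length at least $\nu\kappa$ has exactly one prefix in $L_u$. It is determined by the component of $u$ in the graph for $\bar uw$. Thus $L_u$ is a complete prefix code, and only finitely many such codes occur.

Define
$$
\begin{aligned}
Y_{j,w}&=\{u\in Y_j: w\in L_u\},\\
Y'_{j,w}&=\{u\in Y_j: w\text{ is a prefix of a word in }L_u\}.
\end{aligned}
$$
Let $Z_{j,w}$ consist of the members of $Z_j$ whose first block is $w$. Splitting $Y_j$ according to the code $L_u$, and moving $w$ across the tensor sign, we get
$$\sum_jY_j\otimes Z_j=\sum_{j,w}Y_{j,w}w\otimes(w\backslash Z_j)+\sum_{j,w}Y'_{j,w}\otimes Z_{j,w}.\tag{5}$$

Say that a $k$-word *passes* a cell $(p,C)$ if its $i$-prefix is in $C$ and $p$ is a proper prefix of its underlying word. Matched elements pass the same cells, since they have the same underlying word and their $i$-prefixes are adjacent or equal.

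**The first sum in (5).** The *representative* of a cell $(p,C)$ is obtained by taking the longest member of $C$, with ties broken lexicographically, and extending its last block to the end of $p$. Distinct cells have distinct representatives.

The *type* $\tau$ of the cell records, for each $j$ and $w$, the parity $\tau(j,w)$ of the number of $u\in C\cap Y_j$ with $\bar uw=p$. There are finitely many types. Let $U_\tau$ be the set of representatives of cells of type $\tau$. It is contained in $S\Lambda^\kappa$, and so it is thin.

Each member of $Y_{j,w}w$ comes from one cell. It has the same underlying word as the representative of that cell, and their marks differ by at most $\nu\kappa$. By Fact 3.3,
$$Y_{j,w}w=\sum_\tau\tau(j,w)\,U_\tau\quad\text{in }\mathcal A_i .$$
The first sum in (5) is therefore $\sum_\tau U_\tau\otimes V_\tau$, where
$$V_\tau=\sum_{j,w}\tau(j,w)\,(w\backslash Z_j).$$

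For each type $\tau$ that occurs, fix one cell $(p,C)$ of this type. Let
$$R_\tau=\sum_{u\in C}w_u\backslash W_u,\qquad\text{where }\bar uw_u=p .$$
Consider the elements of the disjoint union that pass this cell. Keep those whose $(i+1)$-st block ends strictly after $p$, and remove $p$ from them. The resulting $(k-i)$-words add up to $V_\tau+R_\tau$.

If $i=k-1$, nothing is discarded and matched elements become equal. So $V_\tau=R_\tau$.

If $i<k-1$, the matching survives, except for elements whose partner was discarded. Their first blocks now have length at most $\kappa$, so $V_\tau+R_\tau$ is decomposable. The relation $U\otimes VV'=UV\otimes V'$ turns $U_\tau\otimes(V_\tau+R_\tau)$ into formal products with larger cuts.

**The second sum in (5).** If $i<k-1$, every $Z_{j,w}$ is decomposable, and the same relation gives larger cuts.

If $i=k-1$, every $Z_{j,w}$ is $\{w\}$ or empty. Moving $w$ across the tensor sign, we can write the sum as $B\otimes\{\varepsilon\}$. In $\mathcal A_k$, the product $B\times\{\varepsilon\}$ is the sum of those elements of the sets $Y_j\times Z_j$ that pass no cell. The matching preserves the property of passing no cell. So this product equals the set of members of $W$ that pass no cell, and their last blocks have length at most $\nu\kappa$. ∎

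### A.3 Splitting and right multiplication

**Item 1.** Suppose that $\zeta\in P_k(\mathcal A)$ has product zero, and is a sum of formal products with cuts at least $i$. Apply Claim A.1 to the summands with cut $i$, taking for $W$ the sum of the products of the others.

If $i<k-1$, the residuals of $W$ are decomposable. Hence $\zeta$ is a sum of formal products with cuts greater than $i$. Repeating this, we reach $i=k-1$.

Now $W$ is empty, so its residuals vanish and $B\times\{\varepsilon\}$ is null. A matching of this set is also a matching of $B$. Therefore $\zeta=B\otimes\{\varepsilon\}=0$.

**Item 3.** Suppose that the sets $W^a$ are thin and that $W=\sum_aW^aa$ is decomposable. We need to show that each $W^a$ is decomposable. Let $\mathcal N\subseteq\mathcal A_k$ consist of the sums $\sum_aN^aa$ in which every $N^a$ is decomposable.

We prove, by descending induction on $i$, that any such $W$ belongs to $\mathcal N$ if it is a sum of products with cuts at least $i$. For $i=k$ the sum is empty, and there is nothing to prove. Otherwise, let $W'$ be the sum of the products with cuts greater than $i$. Apply Claim A.1 to the products with cut $i$, whose sum is $W+W'$. The resulting terms are of three kinds.

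- Residuals of $W'$ are decomposable. They contribute products with larger cuts, as does $\xi$ when $i<k-1$.
- A residual of $W$ has the form $\sum_aR^aa$ with thin $R^a$. Here we use that $w\backslash{}$ removes only proper prefixes, so the last letter survives. These residuals contribute elements of $\mathcal N$.
- If $i=k-1$, then $W'$ is empty, and $\xi$ contributes a subset of $W$ with last blocks of bounded length. This subset is $\sum_aW^a_0a$, where each $W^a_0\subseteq W^a$ has bounded last blocks. So it belongs to $\mathcal N$.

After subtracting an element of $\mathcal N$ from $W$, we obtain a set of the same form which is a sum of products with cuts greater than $i$. This completes the induction.

We conclude that $\sum_a(W^a+N^a)\,a$ is null for some decomposable sets $N^a$. Matched elements end in the same letter. Deleting that letter gives a matching of each $W^a+N^a$. Hence $W^a=N^a$ in $\mathcal A_k$, and $W^a$ is decomposable. ∎
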